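\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fB}{{\mathfrak{B}}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\ch}{\operatorname{ch}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the $p'$-neighbours of an arbitrary vertex of the Young graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. Giannelli, Law and Martin found the possible numbers of $p'$-degree constituents in the restriction to $\fS_{n-1}$ of a $p'$-degree irreducible character of $\fS_n$. We solve this problem for all irreducible characters, and count exactly how many characters attain each value. We also treat restriction to $\fS_{n-p^s}$ and height zero constituents in arbitrary blocks, and we find the sharp asymptotic size of the error in their upper bound.
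\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p$ be a prime and let $\chi^\lambda$ be the irreducible character of $\fS_n$ labelled by $\lambda\vdash n$. The Young graph $\mathbb{Y}$ joins $\lambda$ to each $\mu\vdash n-1$ such that $\chi^\mu$ occurs in $(\chi^\lambda)_{\fS_{n-1}}$. We write $\lambda^-$ for the set of these $\mu$, and $\lambda^-_{p'}$ for the set of those with $p\nmid\chi^\mu(1)$.

Ayyer, Prasad and Spallone \cite{APS} discovered that $|\lambda^-_{2'}|=1$ whenever $\chi^\lambda(1)$ is odd, a fact used in \cite{GKNT} to construct character correspondences. The analogous question for odd primes was answered by Giannelli, Law and Martin \cite{GLM}; see also \cite{Law}, where self-similar subgraphs of $\mathbb{Y}$ are studied as well. To state their result, let $[i,j]$ be the set of integers $t$ with $i\le t\le j$, and put
$$\Phi_t(a,L)=\max\Big\{\sum_{i=1}^L s_i\ :\ s_i\in\mathbb{N}_0,\ \sum_{i=1}^L s_i(s_i+t)\le a\Big\},\qquad \Phi=\Phi_1,\qquad f(a)=\Phi(a,1).$$
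Let $\mathcal{E}_n=\{|\lambda^-_{p'}| : \lambda\vdash n,\ p\nmid\chi^\lambda(1)\}$ and $br(n)=\max\mathcal{E}_n$.

\begin{thm1}[{\cite[Theorem A]{GLM}}]
We have $\mathcal{E}_n=[1,br(n)]$. If $n=ap^k+m$ with $1\le a<p$ and $0<m<p^k$, then $br(n)=br(m)+\Phi(a,br(m))$.
\end{thm1}

The initial values $br(ap^k)$ are given in \cite[Theorem B]{GLM}. Our first aim is to remove the hypothesis $p\nmid\chi^\lambda(1)$. Irie \cite{Irie} has studied the existence of $p'$-degree constituents in restrictions of arbitrary characters; here we determine their number. Let
$$\mathcal{F}_n=\{|\lambda^-_{p'}|\ :\ \lambda\vdash n,\ p\mid\chi^\lambda(1)\}\setminus\{0\},$$
and let $bs(n)=\max\mathcal{F}_n$, with $bs(n)=0$ if $\mathcal{F}_n$ is empty.

\begin{thmA}
Let $p$ be a prime and $n\in\mathbb{N}$. Then $\mathcal{F}_n=[2,bs(n)]$, with the single exception that $\mathcal{F}_8=\{3\}$ when $p=3$. If $p=2$, then $bs(n)=0$ for $n\in\{1,2,4\}$ and $bs(n)=2$ otherwise. If $p$ is odd, then the following hold.
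\begin{enumerate}[(i)]
\item $bs(n)=0$ if $n<p$, or if $p=3$ and $n\in\{3,5\}$.
\item $bs(p)=f(2p)$ for $p\ge5$. For all odd $p$, $bs(p^2)=\lfloor (4p-2)/3\rfloor$ and $bs(p^3)=2p$.
\item In every other case write $n=bp^k+m$ with $k\geq1$, $1\le b<p$ and $1\le m\le p^k$. Then
$$bs(n)=\begin{cases}1+\lfloor\sqrt b\rfloor&\text{if } m=1,\\ 2+f(b)&\text{if } m>1 \text{ and } bs(m)=0,\\ bs(m)+\Phi(b,bs(m))&\text{if } bs(m)>0.\end{cases}$$
\end{enumerate}
\end{thmA}

Together with Theorem 1, this shows that the non-zero values of $|\lambda^-_{p'}|$ over all $\lambda\vdash n$ always form the interval $[1,\max\{br(n),bs(n)\}]$. For $p=2$, every irreducible character has at most two odd-degree constituents on restriction. For odd $p$, the new characters can behave very differently from the old ones: if $k\ge3$, then $br(p^k)=2$ but $bs(p^k)=2p+(k-3)(p-1)/2$.

Our second result gives the whole distribution. Define
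$$E_n(x)=\sum_{\lambda\vdash n,\ p\nmid\chi^\lambda(1)}\big(x^{|\lambda^-_{p'}|}-1\big),\qquad F_n(x)=\sum_{\lambda\vdash n,\ p\mid\chi^\lambda(1)}\big(x^{|\lambda^-_{p'}|}-1\big).$$
For $d\ge1$, the coefficient of $x^d$ counts the characters with exactly $d$ constituents of $p'$-degree. Let $P=\prod_{j\ge1}(1-q^j)^{-1}$. For $c\in\mathbb{Z}$ let $c^+=\max\{c,0\}$ and
$$g_c=\sum_{r\ge c^+}\binom{2r-c}{r}x^r\sum_{j\ge0}(-1)^j\tau(2r-c,j)\,q^{(r+j)(r+j-c)},$$
where $\tau(N,j)=\frac{N+2j}{N+j}\binom{N+j}{j}$ and $\tau(0,0)=1$. Finally, let $H(q,x)$ count the partitions with empty $p$-core, with $q$ marking the $p$-weight and $x$ the removable nodes of content prime to $p$. Only its terms up to $q^p$ are needed, and \eqref{eq:H} expresses it as the constant term of an explicit product.

\begin{thmB}
For $n\le p$ we have $E_n+F_n=[q^n]\big(\prod_{j\ge1}(1+\frac{xq^j}{1-q^j})-P\big)$, and $F_n=0$ for $n<p$. For $e=p^k$ with $k\geq1$, and $1\le a<p$, we have $E_{ae}=[q^a](H^{e/p}-P^e)$. If $n=be+m$ with $1\le b<p$ and $1\le m\le e$, then
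\begin{align*}
E_n&=[q^b]\,P^eE_m(g_1)\qquad\text{provided that } m<e,\\
F_n&=[q^b]\,P^e\big(F_m(g_1)+N_2\,q\,(g_2-1)+N_3\,q^2(g_3-1)\big)+R_n.
\end{align*}
Here $R_n=[q^p](H^{e/p}-P^e)-E_n$ if $n=pe$, and $R_n=0$ otherwise. Moreover
$$N_2=(e+1)K-2T+\delta_{m,e}(e-e/p),\qquad N_3=T-K,$$
where $K=|\Irr_{p'}(\fS_{m-1})|$ and $T=E_m'(1)+F_m'(1)$.
\end{thmB}

The number $K$ is known from \cite{Mac}: it equals $\prod_j[q^{a_j}]P^{p^j}$, where $m-1=\sum_j a_jp^j$ is the $p$-adic expansion.

Isaacs, Navarro, Olsson and Tiep \cite{INOT} proved that an odd-degree irreducible character of $\fS_n$ has exactly one constituent of odd degree and odd multiplicity on restriction to $\fS_{n-2^s}$; see also \cite{BGO}. We extend this to all primes and all characters. Let $d^{(s)}(\chi)$ be the number of irreducible constituents of $\chi_{\fS_{n-p^s}}$ whose degree and multiplicity are both prime to $p$.

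\begin{thmC}
Let $s\ge1$ and $N=\lfloor n/p^s\rfloor\ge1$. The values of $d^{(s)}$ on $\Irr_{p'}(\fS_n)$ form the set $[1,br^*(N)]$. Its non-zero values on the other irreducible characters form the set $[2,bs^*(N)]$. If $p=2$, then $br^*(N)=1$, $bs^*(1)=0$ and $bs^*(N)=2$ for $N\ge2$. If $p$ is odd, $1\le a<p$ and $k\ge1$, then
$$br^*(a)=a,\quad br^*(ap^k)=2a,\quad bs^*(a)=0,\quad bs^*(p)=p,\quad bs^*(p^2)=2p,$$
and all other values are given by the recursions of Theorem 1 and Theorem A(iii).
\end{thmC}

Characters of $p'$-degree are the height zero characters of the blocks of maximal defect, so it is natural to consider arbitrary blocks. Let $\fB$ be a $p$-block of $\fS_n$ of weight $w$. Let $\fB'$ be a $p$-block of $\fS_{n-1}$ or $\fS_{n+1}$, of weight $v$, joined to $\fB$ by at least one edge of $\mathbb{Y}$. For $\chi\in\Irr(\fB)$, let $d_{\fB'}(\chi)$ be the number of height zero characters of $\fB'$ occurring in the restriction, respectively the induction, of $\chi$. Let $G_{w,v}(x)$ be the sum of $x^{d_{\fB'}(\chi)}-1$ over $\Irr(\fB)$. Let $E_{w,v}(x)$ be the same sum over the height zero characters of $\fB$, and let $br(w,v)$ be the maximum of $d_{\fB'}$ on those characters.

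\begin{thmD}
These quantities depend only on $p$, $w$ and $v$. We have $E_{0,0}=x-1$, $br(0,0)=1$ and $G_{w,0}=(w+1)(x-1)$. Let $e=p^k$ with $k\ge0$, and suppose $v=be+v_0$ with $0\le b<p$ and $0\le v_0<e$.
\begin{enumerate}[(i)]
\item If $w=ae+w_0$ with $0\le a<p$ and $0\le w_0<e$, put $c=b-a+1$ and $L=br(w_0,v_0)$. Then
$$E_{w,v}=[q^a]\,P^{pe}E_{w_0,v_0}(g_c),\qquad br(w,v)=Lc^++\Phi_{|c|}(a,L).$$
\item For every $w$ we have $G_{w,v}=\sum_{u\ge0}[q^u]\,P^{pe}G^*_{w-ue}(g_{b-u+1})$, where
$$G^*_t=G_{t,v_0}-\big(2G'_{t-e,v_0}(1)-G'_{t-2e,v_0}(1)\big)(x-1)$$
and $G_{t,v_0}=0$ for $t<0$.
\end{enumerate}
\end{thmD}

Finally, let $n=\sum_{j=1}^ta_jp^{n_j}$ be the $p$-adic expansion of $n$, with $n_1<\cdots<n_t$ and all $a_j\neq0$. Put $\mathcal{B}_n=br(a_1p^{n_1})+\sum_{j\ge2}\lfloor a_j/2\rfloor$. By \cite[Theorems C and D]{GLM}, the error $\varepsilon_n=\mathcal{B}_n-br(n)$ satisfies $0\le\varepsilon_n<\frac p2\log_2p$. The truth is smaller.

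\begin{thmE}
For every odd prime $p$,
$$\Big|\max_{n}\varepsilon_n-\tfrac{p-1}{2}\log_2\log_2(p-1)\Big|\le 2(p-1).$$
\end{thmE}

The strategy of passing to the $p^k$-core and examining disjoint pairs of runners is taken from \cite[Section 3]{GLM}. We add an exact enumeration for a pair of runners, and an analysis of the cores that do not arise from $p'$-degree characters. Throughout we work with multipartitions, which is what makes Theorems C and D accessible.

\section{Notation and Preliminaries}\label{sec:prelim}

General references are \cite{JK} and \cite{Ols}. We start with some estimates. Note that $\Phi_t(a,L)$ is non-decreasing in $L$, that $\Phi_t(a,0)=0$, and that $\lfloor\sqrt a\rfloor\le1+f(a)$.

\begin{lem}\label{lem:Phi}
Let $a\ge0$ and $L\ge1$. Then
$$\min\{L,\lfloor a/2\rfloor\}\le\Phi(a,L)\le\lfloor a/2\rfloor\qquad\text{and}\qquad\sqrt{aL/2}\le L+\Phi(a,L)\le L+\sqrt{aL}.$$
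\end{lem}
\begin{proof}
The first bound comes from taking all $s_i\in\{0,1\}$, and the second from $2s\le s(s+1)$. For $s=f(\lfloor a/L\rfloor)$ we have $L+\Phi(a,L)\ge L(s+1)$ and $a/L<(s+1)(s+2)\le2(s+1)^2$, which gives the third. The fourth is the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Pairs of runners}
A \emph{bead set} is a set $S=\{\lambda_j-j+c: j\ge1\}$, where $\lambda$ is a partition and $c\in\mathbb{Z}$. We say that $S$ represents $\lambda$, call $\ch S=c$ its \emph{charge}, and put $\|S\|=|\lambda|$. The empty partition is represented by the half-lines $\mathbb{Z}_{<c}$. If $z\notin S$, then $S\cup\{z\}$ has charge $c+1$ and $\|S\cup\{z\}\|=\|S\|+z-c$.

A \emph{pair} $(A,B)$ of bead sets is considered up to simultaneous translation. Its \emph{type} is $\ch B-\ch A$ and its \emph{weight} is $\|A\|+\|B\|$. Thus pairs of a given type correspond to ordered pairs of partitions. Moving an element $z\in B\setminus A$ from $B$ to $A$ has the effect
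\begin{equation}\label{eq:move}
(\text{type},\ \text{weight})=(c,u)\ \longmapsto\ (c-2,\ u+c-1).
\end{equation}

\begin{lem}\label{lem:pair}
Let $c\in\mathbb{Z}$.
\begin{enumerate}[(i)]
\item If a pair has type $c$, weight $u$ and $|B\setminus A|=r$, then $r\ge c^+$ and $u\ge r(r-c)$. Conversely, such a pair exists whenever these inequalities hold and $(r,c)\ne(0,0)$.
\item The sum of $q^{\|A\|+\|B\|}x^{|B\setminus A|}$ over all pairs of type $c$ is $P^2g_c$.
\end{enumerate}
\end{lem}
\begin{proof}
Call two pairs equivalent if they have the same $A\cap B$ and $A\cup B$. By \eqref{eq:move}, the quantity $u+c^2/4$ is constant on each class. A class with $|A\triangle B|=N$ contains exactly $\binom Nr$ pairs of type $2r-N$, and each of them has $|B\setminus A|=r$.

(i) We have $|A\setminus B|=r-c\geq0$. The class of the pair contains a pair of type $N=2r-c$, whose weight is $u-r(r-c)$. Hence this number is non-negative. Conversely, let $N=2r-c\ge1$ and $h=u-r(r-c)\ge0$. The class of $(\mathbb{Z}_{<0},\ \mathbb{Z}_{<N-1}\cup\{N-1+h\})$ contains a pair as required.

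(ii) Let $T_N$ be the sum of $q^{u+c^2/4}$ over the classes with $|A\triangle B|=N$. Counting all pairs in two ways gives
$$\sum_{N\ge0}T_N\,(t+t^{-1})^N=P^2\sum_{c\in\mathbb{Z}}q^{c^2/4}t^c.$$
For $M\ge1$, the Chebyshev expansion reads $t^M+t^{-M}=\sum_{N+2j=M}(-1)^j\tau(N,j)(t+t^{-1})^N$. Therefore $T_N=P^2\sum_{j\geq0}(-1)^j\tau(N,j)q^{(N+2j)^2/4}$. The sum we want is $\sum_{r\ge c^+}\binom{2r-c}{r}x^rq^{-c^2/4}T_{2r-c}$, which equals $P^2g_c$.
\end{proof}

The same Chebyshev expansion of theta series is used by Andrews and Rose \cite{AR} to study MacMahon's divisor functions. Now put
$$I_c(a,L)=[\,Lc^+,\ Lc^++\Phi_{|c|}(a,L)\,].$$

\begin{lem}\label{lem:runners}
Consider all tuples of $M\geq1$ bead sets with prescribed charges, in which $L$ disjoint pairs $(A_i,B_i)$ of type $c$ are distinguished. Let $q$ mark the total size and $x$ mark $d=\sum_i|B_i\setminus A_i|$. The generating function is $P^Mg_c^L$. For total size $a$, all values of $d$ lie in $I_c(a,L)$. Every element of $I_c(a,L)$ occurs, except possibly $0$ when $c=0$ and $M=2L$.
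\end{lem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:pair}(ii). For the others, write $|B_i\setminus A_i|=c^++s_i$. The least possible weight of the $i$th pair is then $s_i(s_i+|c|)$. By Lemma~\ref{lem:pair}(i), any surplus can be placed on a pair with $(s_i,c)\ne(0,0)$. It can also be placed on a bead set outside the pairs.
\end{proof}

\subsection{Combinatorics of multipartitions}
Let $e\geq1$ and let $S$ represent $\lambda$. The \emph{runners} of the $e$-abacus are the bead sets $S_y=\{t: y+et\in S\}$. Since $S_{y+e}$ is a translate of $S_y$, there are essentially $e$ of them. They represent the $e$-quotient $Q_e(\lambda)$, whose total size is the $e$-weight $w_e(\lambda)$. Replacing each runner by the half-line of the same charge gives the $e$-core $C_e(\lambda)$, and $|\lambda|=|C_e(\lambda)|+ew_e(\lambda)$. Partitions with a given core correspond bijectively to their quotients. Hooks of length $eh$ in $\lambda$ correspond to hooks of length $h$ in $Q_e(\lambda)$, compatibly with removal.

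An \emph{$\ell$-multipartition} is an $\ell$-tuple of partitions. We take cores componentwise and add sizes and weights, so that its abacus has $\ell e$ runners.

Now let $e\ge2$ and give every component charge $0$. A \emph{residue} $y$ is a choice of a component and of a class modulo $e$. The residue of a node is given by its component and its content. The removable nodes of residue $y$ correspond to $S_y\setminus S_{y-1}$, and the addable ones to $S_{y-1}\setminus S_y$. The type of $(S_{y-1},S_y)$ depends only on $\gamma=C_e(\lambda)$, and we denote it by $\sigma_\gamma(y)$. It is the number of removable nodes of residue $y$ minus the number of addable ones.

Let $\gamma^y$ be the $e$-core obtained from $\gamma$ by lowering the charge of runner $y$ by one and raising that of runner $y-1$ by one. Removing a node of residue $y$ from $\lambda$ changes its core to $\gamma^y$. We have
\begin{equation}\label{eq:size}
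|\gamma^y|=|\gamma|-1-e(\sigma_\gamma(y)-1).
\end{equation}
To see this, apply \eqref{eq:move} to any $\lambda$ with core $\gamma$ and a removable node of residue $y$ (compare \cite[Section 2.1]{GLM}). Directly from the definition,
\begin{equation}\label{eq:sigma}
\sigma_{\gamma^y}(y)=\sigma_\gamma(y)-2,\qquad \sigma_{\gamma^y}(y')\ge\sigma_\gamma(y')\ \text{ for } y'\ne y,
\end{equation}
and the inequality is strict if $y'=y\pm1$.

The series $H$ counts $p$-tuples $(S_0,\ldots,S_{p-1})$ of bead sets of charge $0$, with $q$ marking the total size and $x$ marking $\sum_{y=1}^{p-1}|S_y\setminus S_{y-1}|$. For $J\subseteq[0,p-1]$, let $\partial(J)$ be the number of $y\in J$ with $y\ge1$ and $y-1\notin J$, and let $z^J=\prod_{y\in J}z_y$. Record the beads in row $t-1$ and the gaps in row $-t$, for each $t\geq1$. Then Frobenius coordinates give
\begin{equation}\label{eq:H}
H=[z_0^0\cdots z_{p-1}^0]\ \prod_{t\ge1}\Big(\sum_Jx^{\partial(J)}z^Jq^{t|J|}\Big)\Big(\sum_Jx^{\partial(J^c)}(z^J)^{-1}q^{(t-1)|J|}\Big).
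\end{equation}

\subsection{Characters of $\fS_n$}
For a multipartition $\lambda$ of $n$, let $\deg\lambda$ be $n!$ divided by the product of all its hook lengths. This is its number of standard tableaux, so $\deg\lambda=\sum_{\mu\in\lambda^-}\deg\mu$, where $\lambda^-$ consists of the results of removing one node. We call $\lambda$ a $p'$-multipartition if $p\nmid\deg\lambda$. We write $d(\lambda)$ for the number of $p'$-multipartitions in $\lambda^-$. It follows that
\begin{equation}\label{eq:notone}
d(\lambda)\ne0\ \text{ if } p\nmid\deg\lambda \text{ and } n\geq1,\qquad d(\lambda)\ne1\ \text{ if } p\mid\deg\lambda.
\end{equation}
The next lemma is Macdonald's criterion \cite{Mac}, in the forms we need.

\begin{lem}\label{lem:Mac}
Let $e=p^k$ with $k\geq0$.
\begin{enumerate}[(i)]
\item A multipartition $\lambda$ of $n<pe$ is a $p'$-multipartition if and only if $w_e(\lambda)=\lfloor n/e\rfloor$ and $p\nmid\deg C_e(\lambda)$.
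\item A partition $\lambda$ has $p\nmid\chi^\lambda(1)$ if and only if $|C_e(\lambda)|<e$ and both $\deg C_e(\lambda)$ and $\deg Q_e(\lambda)$ are prime to $p$.
\item The character $\chi^\lambda$ has height zero if and only if $p\nmid\deg Q_p(\lambda)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Legendre's formula, $\nu_p(\deg\lambda)=\sum_{j\ge1}\big(\lfloor n/p^j\rfloor-w_{p^j}(\lambda)\big)$, and each term is non-negative. For $j\le k$ the $j$th term is unchanged when $\lambda$ is replaced by $C_e(\lambda)$. For $j\geq k$ we have $w_{p^j}(\lambda)=w_{p^{j-k}}(Q_e(\lambda))$. This gives (i) and (ii). A block of weight $w$ has defect $\nu_p((pw)!)$. Hence the height of $\chi^\lambda$ is $\nu_p((pw)!)-\sum_{j\geq1}w_{p^j}(\lambda)=\nu_p(\deg Q_p(\lambda))$, which gives (iii).
\end{proof}

\section{The core map and the proof of Theorem B}\label{sec:core}

\begin{notation}\label{not}
In this section and the next we fix $\ell\ge1$. The symbols $\mathcal{E}_n$, $\mathcal{F}_n$, $br$, $bs$, $E_n$ and $F_n$ now refer to the statistic $d$ on $\ell$-multipartitions, so the Introduction concerns $\ell=1$. We write $n=be+m$, where $e=p^k$, $k\ge1$, $0\le b<p$ and $1\le m\le e$. Let $K$ be the number of $p'$-multipartitions of $m-1$, let $T=E'_m(1)+F'_m(1)$, and put
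$$N_2=\ell(e+1)K-2T+\delta_{m,e}\,\ell(e-e/p),\qquad N_3=T-\ell K.$$
\end{notation}

We first describe the cores that can occur at the lower end of an edge.

\begin{lem}\label{lem:small}
Let $\nu$ be a multipartition of $m-1$. Then $\nu$ is an $e$-core and $\sigma_\nu(y)\le1$ for all $y$. For $c\in\{2,3\}$, there are exactly $N_c$ pairs $(\nu,y)$ such that $\nu$ is a $p'$-multipartition of $m-1$ and $\sigma_\nu(y)=c-2$. Moreover $N_3>0$ if and only if $m\ge2$, and $N_2>0$ unless $\ell=1$, $m=2$ and $e\le3$, in which case $N_2=0$.
\end{lem}
\begin{proof}
The multipartition $\nu$ is an $e$-core because $m-1<e$. Let $\alpha$ be a component of $\nu$. Its addable and removable nodes have distinct contents. These lie in $[-\alpha'_1,\alpha_1]$, and the endpoints belong to addable nodes. We have $\alpha_1+\alpha_1'\le e$, with equality only if $\alpha$ is a hook of size $e-1$. So all addable and removable nodes of $\nu$ have distinct residues, except that two addable nodes share a residue if some component is such a hook. In particular $\sigma_\nu(y)\le1$.

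The hook $(y,1^{e-1-y})$ has degree $\binom{e-2}{y-1}\equiv\pm y\pmod p$, as one sees from $(1+t)^{e-2}\equiv(1+t^e)(1+t)^{-2}$. Hence the exception occurs for $\delta_{m,e}\,\ell(e-e/p)$ of the $p'$-multipartitions $\nu$.

Each $\nu$ has $|\nu^-|+\ell$ addable nodes. Counting edges therefore gives $T=\sum_\nu(|\nu^-|+\ell)$, summed over the $p'$-multipartitions of $m-1$. There are $|\nu^-|$ residues with $\sigma_\nu(y)=1$. There are $\ell e-2|\nu^-|-\ell$ residues with $\sigma_\nu(y)=0$, and one more in the exceptional case. Summing over $\nu$ gives $N_3$ and $N_2$.

Finally take $\nu=((m-1),\emptyset,\ldots,\emptyset)$. It has a removable node if $m\geq2$, while for $m=1$ no $\nu$ has one. If $\ell\ge2$, an empty component has a residue with $\sigma_\nu(y)=0$. If $\ell=1$, the addable and removable nodes occupy at most three residues. They occupy one if $m=1$, and two if $m=e$. So a residue with $\sigma_\nu(y)=0$ exists unless $m=2$ and $e\le 3$. In that case $\nu=(1)$ is the only partition of $m-1$, and it has no such residue.
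\end{proof}

Let $\gamma$ be an $e$-core of size $m+(c-1)e$, where $c\ge0$. Define $Y(\gamma)$ to be the set of residues $y$ for which $\gamma^y$ is a $p'$-multipartition of $m-1$. By \eqref{eq:size}, every $y\in Y(\gamma)$ has $\sigma_\gamma(y)=c$. The following result covers all cores, and so all multipartitions of $n$.

\begin{thm}\label{thm:core}
Let $\gamma$ be as above. If $\lambda$ has size $n$ and $e$-core $\gamma$, then $w_e(\lambda)=b+1-c$, and $d(\lambda)$ is the number of removable nodes of $\lambda$ with residue in $Y(\gamma)$. Moreover, the following hold.
\begin{enumerate}[(i)]
\item If $c=0$, then $m=e$, $\gamma$ is empty, and $Y(\gamma)$ consists of the residues prime to $p$.
\item If $c=1$, then $|Y(\gamma)|=d(\gamma)$, and the pairs of runners $\{y-1,y\}$ for $y\in Y(\gamma)$ are disjoint.
\item If $c\in\{2,3\}$, then $|Y(\gamma)|\le1$, with equality for exactly $N_c$ cores $\gamma$.
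\item If $c\ge4$, then $Y(\gamma)$ is empty.
\end{enumerate}
\end{thm}
\begin{proof}
The weight is found by comparing sizes. Since $n-1=be+(m-1)<pe$, Lemma~\ref{lem:Mac}(i) shows that $\mu\in\lambda^-$ is a $p'$-multipartition if and only if $C_e(\mu)$ is a $p'$-multipartition of $m-1$. This gives the description of $d(\lambda)$.

(i) Here $|\gamma|=m-e\ge0$, so $m=e$ and $\gamma$ is empty. The residues with $\sigma_\gamma(y)=0$ are the non-zero ones. For $1\le y<e$, the non-empty component of $\gamma^y$ is $(y,1^{e-1-y})$. As seen above, its degree is prime to $p$ exactly when $y$ is.

(ii) The runners of $\gamma$ are half-lines. So if $y\in Y(\gamma)$, then $\gamma$ has exactly one removable node of residue $y$. Removing any node of $\gamma$ gives a multipartition of $m-1$. This is an $e$-core, so it equals $\gamma^y$, where $y$ is the residue of the node. Hence $|Y(\gamma)|=d(\gamma)$. If both $y$ and $y+1$ were in $Y(\gamma)$, then \eqref{eq:sigma} would give $\sigma_{\gamma^y}(y+1)\ge2$, contrary to Lemma~\ref{lem:small}.

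(iii), (iv) Let $c\ge2$ and $y\in Y(\gamma)$. Then $c-2=\sigma_{\gamma^y}(y)\le1$, which proves (iv). A second element $y'\in Y(\gamma)$ would satisfy $\sigma_{\gamma^y}(y')\ge c\geq2$, which is impossible. Finally, by \eqref{eq:size} and \eqref{eq:sigma}, the map $(\gamma,y)\mapsto(\gamma^y,y)$ is a bijection onto the pairs counted by $N_c$ in Lemma~\ref{lem:small}.
\end{proof}

\begin{rem}\label{rem:which}
Lemma~\ref{lem:Mac}(i) tells us which of these $\lambda$ are $p'$-multipartitions.
\begin{itemize}
\item If $m<e$, they are those with $c=1$ and $p\nmid\deg\gamma$.
\item If $m=e$ and $n<pe$, they are those with $c=0$.
\item If $n=pe$, they are those with a hook of length $n$. These have $c=0$ and at most two removable nodes.
\end{itemize}
The cores with $c=1$ are all the multipartitions of $m$ if $m<e$. If $m=e$, they are those of degree divisible by $p$.
\end{rem}

\begin{proof}[Proof of Theorem B]
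We prove the statement for every $\ell$, with $P$, $H$ and $\prod_j(1+\frac{xq^j}{1-q^j})$ replaced by their $\ell$th powers, and with $N_2$, $N_3$ as in Notation~\ref{not}. Every multipartition of size less than $p$ has $p'$-degree. So for $n\le p$ the number $d(\lambda)$ counts all removable nodes, which gives the first assertion.

In general we sum $x^{d(\lambda)}-1$ over the $\lambda$ of size $n$ with a given core $\gamma$. If $c\ge1$, then Theorem~\ref{thm:core} and Lemma~\ref{lem:runners} show that this sum is
$$[q^{b+1-c}]\,P^{\ell e}\big(g_c^{|Y(\gamma)|}-1\big).$$
If $c=0$, split the runners into $\ell e/p$ \emph{groups} $S_{jp},S_{jp+1},\ldots,S_{jp+p-1}$. All of these have charge $0$. By Theorem~\ref{thm:core}(i), $d(\lambda)$ is the sum of $|S_y\setminus S_{y-1}|$ over neighbouring runners in the same group. The sum is therefore $[q^{b+1}](H^{\ell e/p}-P^{\ell e})$. Adding over all cores, and sorting the terms by Remark~\ref{rem:which}, gives the stated formulas. For $E_{ae}$ we take $b=a-1$ and $m=e$.
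\end{proof}

For example, let $p=3$ and $\ell=1$. From $g_1=x+3(x^2-x)q^2+\cdots$ we obtain $E_7=6(x-1)+3(x^2-1)$. Similarly $F_7=6(x^2-1)$ and $F_8=x^3-1$.

\section{The set $\mathcal{F}_n$ and the proofs of Theorems A and C}\label{sec:AC}

The case $c=0$ of Theorem~\ref{thm:core} needs a separate argument. For $\ell=1$ and weight less than $p$ it is treated in \cite[Section 5]{GLM}, and the upper bounds below use the same idea. We also need weight $p$.

\begin{lem}\label{lem:empty}
Let $1\le a\le p$. Let $\mathcal{V}$ be the set of non-zero values of $d$ on the multipartitions of $ae$ with empty $e$-core.
\begin{enumerate}[(i)]
\item $\mathcal{V}\subseteq[1,2a]$, and $\mathcal{V}\subseteq[1,a]$ if $p=2$.
\item If $p$ is odd and $\ell e\ge p^2$, then $\mathcal{V}=[1,2a]$.
\item Let $\ell=1$, $a=e=p$ and $M=\lfloor(4p-2)/3\rfloor$. Then $\mathcal{V}\subseteq[1,M]$, and $[3,M]\subseteq\mathcal{V}$ if $p\ge5$.
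\end{enumerate}
\end{lem}
\begin{proof}
We use the groups of runners from the proof of Theorem B. Thus $d=\sum_{p\nmid y}r_y$, where $r_y=|S_y\setminus S_{y-1}|$. By Lemma~\ref{lem:pair}(i), $r_y^2\le\|S_{y-1}\|+\|S_y\|$. Each runner lies in at most two of these pairs, and in only one if $p=2$. Hence $\sum r_y^2\le2a$, and $\sum r_y^2\le a$ if $p=2$. This gives (i). It also gives the upper bound in (iii), since $3r\le r^2+2$ for integers $r$, and so $3d\le2p+2(p-1)$.

For the constructions, note that if one runner of a pair carries $\emptyset$, then $r_y$ is the Durfee size of the partition on the other. This does not change when the first row of a non-empty partition is lengthened. All runners not mentioned carry $\emptyset$.

(ii) There are at least $p\ge a$ groups. Given $d\in[1,2a]$, put $(1)$ on the second runner of $\lfloor d/2\rfloor$ groups. If $d$ is odd, also put $(1)$ on the first runner of one more group. Then lengthen one of these rows until the weight is $a$.

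(iii) Let $p\ge5$ and $t=\lfloor(p+1)/6\rfloor$, so that $M=p-1+2t$. Given an even $d\in[4,M]$, choose $\rho_1,\rho_3,\ldots,\rho_{p-2}\in\{0,1,2\}$ with sum $d/2$, any two differing by at most one, and with $\rho_1,\rho_3\ge1$. Put the square partition of side $\rho_y$ on runner $y$. The weight is at most $(p-1)/2+3t\le p$, and we raise it to $p$ by lengthening the first row on runner $3$. This realises $d$.

To realise $d-1$, change the partitions on runners $0$ and $1$, either from $(\emptyset,(1))$ to $((1),\emptyset)$ or from $(\emptyset,(2,2))$ to $((1),(2,1))$. The weight is unchanged, while $(r_1,r_2)$ changes from $(1,1)$ to $(1,0)$, or from $(2,2)$ to $(2,1)$.
\end{proof}

\begin{prop}\label{prop:union}
Let $b\ge1$. Then $\mathcal{F}_n$ is the union of the following sets:
\begin{enumerate}[(a)]
\item $[L,L+\Phi(b,L)]$, for each $L\in\mathcal{F}_m$;
\item $[2,1+\lfloor\sqrt b\rfloor]$, if $N_2>0$;
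\item $[3,2+f(b)]$, if $m\ge2$;
\item if $n=pe$, a subset of $\mathcal{V}\setminus\{1\}$ containing all elements of $\mathcal{V}$ greater than $2$, where $\mathcal{V}$ is as in Lemma~\ref{lem:empty} with $a=p$.
\end{enumerate}
If $m<e$, then $\mathcal{E}_n$ is the union of the sets $[L,L+\Phi(b,L)]$ for $L\in\mathcal{E}_m$.
\end{prop}
\begin{proof}
Apply Theorem~\ref{thm:core}, Remark~\ref{rem:which} and Lemma~\ref{lem:runners}. The cases $c=1,2,3$ give $I_1(b,L)$, $I_2(b-1,1)$ and $I_3(b-2,1)$, the last only if $b\geq2$. These are the intervals in (a), (b) and (c). Indeed $s(s+2)\le b-1$ is equivalent to $(s+1)^2\le b$, and $s(s+3)\le b-2$ is equivalent to $(s+1)(s+2)\le b$. The case $c=0$ gives (d), using \eqref{eq:notone}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\ell=1$. For $n<p$ there are no characters of degree divisible by $p$. For $n=p$ they are labelled by the non-hook partitions, and $d$ counts all removable nodes. So $\mathcal{F}_p$ is empty if $p\le3$. If $p\ge5$, then $\mathcal{F}_p=[2,f(2p)]$. Indeed, $d$ removable nodes require $d(d+1)/2\le p$, and the values are realised by $(p-2,2)$ and by staircases with a lengthened first row.

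Now let $n>p$, so that we may take $b\ge1$. By Lemma~\ref{lem:small}, $N_2=0$ only for $(p,n)\in\{(2,4),(3,5),(3,8)\}$. For $p=2$, the only even-degree character of $\fS_4$ is $\chi^{(2,2)}$, and its restriction is irreducible. For $p=3$, Proposition~\ref{prop:union} gives $\mathcal{F}_5=\emptyset$ and $\mathcal{F}_8=\{3\}$.

In all other cases $N_2>0$, so $2$ lies in the union $U$ of the sets (a)--(c). If $\mathcal{F}_m$ is empty, then $U=[2,1+\lfloor\sqrt b\rfloor]$ for $m=1$, and $U=[2,2+f(b)]$ for $m\ge2$. Otherwise $\mathcal{F}_m\cup\{2\}=[2,bs(m)]$ by induction. Since $\Phi(b,L)$ is non-decreasing in $L$ and $\Phi(b,1)=f(b)$, we get $U=[2,bs(m)+\Phi(b,bs(m))]$.

If $p=2$, then $b=1$ and $U=\{2\}$ by induction. The set (d) adds nothing, by Lemma~\ref{lem:empty}(i). So let $p$ be odd. If $n\ne pe$, then $\mathcal{F}_n=U$, as required. If $n=pe$, we distinguish three cases, using $\Phi(p-1,L)\le(p-1)/2$.

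Let $n=p^2$, and let $M$ be as in Lemma~\ref{lem:empty}(iii). For $p=3$ we have $U=[2,3]=[2,M]$. For $p\ge5$ we have $f(2p)\le(p-1)/2$, so $\max U\le p-1\leq M$. In both cases Lemma~\ref{lem:empty}(iii) gives $\mathcal{F}_n=[2,M]$.

Let $n=p^3$. Then $\max U\le M+(p-1)/2<2p$, and Lemma~\ref{lem:empty}(ii) gives $\mathcal{F}_n=[2,2p]$.

Let $n\ge p^4$. Then $\max U\ge bs(e)\ge2p$ by induction, and Lemma~\ref{lem:empty}(i) gives $\mathcal{F}_n=U$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Put $\ell=p^s$. The multiplicity of $\chi^\mu$ in $(\chi^\lambda)_{\fS_{n-\ell}}$ is the degree of the skew character $\chi^{\lambda/\mu}$ of $\fS_\ell$. This degree is congruent modulo $p$ to the value on an $\ell$-cycle. By the Murnaghan--Nakayama rule, the multiplicity is therefore prime to $p$ exactly when $\mu$ is obtained from $\lambda$ by removing an $\ell$-hook (compare \cite{INOT} for $p=2$).

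By Lemma~\ref{lem:Mac}(ii), $d^{(s)}(\chi^\lambda)=0$ and $p\mid\chi^\lambda(1)$ unless $C_\ell(\lambda)$ has $p'$-degree and size $n-\ell N$. For each such core, $Q_\ell(\lambda)$ ranges over all $\ell$-multipartitions of $N$. We then have $d^{(s)}(\chi^\lambda)=d(Q_\ell(\lambda))$, and $\chi^\lambda$ has $p'$-degree exactly when $Q_\ell(\lambda)$ does. So it suffices to find $\mathcal{E}_N$ and $\mathcal{F}_N$ for $\ell$-multipartitions, where $\ell\ge p$.

For $N\le p$, the number $d$ counts all removable nodes, so $d\le N$. Multipartitions whose components are single rows or empty show that $\mathcal{E}_N=[1,N]$ for $N<p$, and that $\mathcal{F}_p=[2,p]$. By Lemma~\ref{lem:empty} and \eqref{eq:notone}, $\mathcal{E}_{ap^k}$ equals $[1,2a]$ for odd $p$, and $\{1\}$ for $p=2$. The remaining sets $\mathcal{E}_N$ follow from the last part of Proposition~\ref{prop:union}.

For $\mathcal{F}_N$ we repeat the induction in the proof of Theorem A. Now $N_2>0$ always holds, so there are no exceptions. For $p=2$ we again get $\{2\}$. For odd $p$ and $N=p^2$ we have $\max U\le p+(p-1)/2<2p$, and Lemma~\ref{lem:empty}(ii) gives $\mathcal{F}_N=[2,2p]$. For higher powers of $p$, the set (d) is contained in $U$.
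\end{proof}

The same reduction, together with the form of Theorem B proved for $\ell=p^s$, gives the full distribution of $d^{(s)}$.

\section{Height zero characters and the proof of Theorem D}\label{sec:blocks}

Let $\lambda$ be a $p$-multipartition of $w$, and let $v\ge0$. Represent the first two components of $\lambda$ by the pair $(A,B)$ with $\ch A=0$ and type $v-w+1$. By \eqref{eq:move}, moving an element $z\in B\setminus A$ to $A$ turns $\lambda$ into a multipartition of $v$. Let $d_v(\lambda)$ be the number of $z$ for which the result has $p'$-degree.

\begin{lem}\label{lem:model}
Let $\fB$ and $\fB'$ be as in Theorem D. There is a bijection from $\Irr(\fB)$ to the $p$-multipartitions of $w$ which takes $d_{\fB'}$ to $d_v$, and the height zero characters onto the $p'$-multipartitions.
\end{lem}
\begin{proof}
Blocks are labelled by $p$-cores, and removing (or adding) nodes of different residues modulo $p$ gives different cores. So the edges from $\fB$ to $\fB'$ are given by the nodes of a single residue $y$. On the $p$-abacus, take $(A,B)=(S_{y-1},S_y)$ for restriction and $(A,B)=(S_y,S_{y-1})$ for induction. In either case the edges correspond to moving an element from $B$ to $A$. By \eqref{eq:move}, the pair has type $v-w+1$. The bijection is the $p$-quotient, with these two runners listed first. Now apply Lemma~\ref{lem:Mac}(iii).
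\end{proof}

Thus the quantities in Theorem D depend only on $p$, $w$ and $v$, and $d_v$ defines them for all $w,v\ge0$. The next lemma plays the role of Theorem~\ref{thm:core}.

\begin{lem}\label{lem:blockcore}
Let $e=p^k$ with $k\geq0$, and let $v=be+v_0$ with $0\le b<p$ and $0\le v_0<e$. Fix $u\ge0$ and a $p$-multipartition $\gamma$ which is an $e$-core. There is a set $Y\subseteq[0,e-1]$ of size $d_{v_0}(\gamma)$ with the following property. For every $\lambda$ with $e$-core $\gamma$ and $e$-weight $u$, the pairs of runners $(A_y,B_y)$ with $y\in Y$ have type $b-u+1$, and
$$d_v(\lambda)=\sum_{y\in Y}|B_y\setminus A_y|.$$
\end{lem}
\begin{proof}
Let $c_y$ be the type of $(A_y,B_y)$. It depends only on $\gamma$, $u$, $v$ and $y$. Let $\mu$ be the result of moving an element of $B\setminus A$ lying on runner $y$. Then $w_e(\mu)=u+c_y-1$ by \eqref{eq:move}. By Lemma~\ref{lem:Mac}(i), $\mu$ has $p'$-degree if and only if $c_y=b-u+1$ and $C_e(\mu)$ has $p'$-degree.

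Let $(A^*,B^*)$ be the pair used to define $d_{v_0}(\gamma)$. Its type is $v_0-|\gamma|+1$, which is the type of $(A,B)$ minus $(b-u)e$. So it is obtained from $(A,B)$ by replacing every runner by the half-line of the same charge, and then translating the second set by $-(b-u)e$. Hence $(A^*_y,B^*_y)$ is a pair of half-lines of type $c_y-(b-u)$.

If this type is $1$, then there is exactly one $z^*\in B^*\setminus A^*$ on runner $y$, and moving it turns $\gamma$ into $C_e(\mu)$. Conversely, moving any $z^*\in B^*\setminus A^*$ gives a multipartition of $v_0<e$, which has $e$-weight $0$. By \eqref{eq:move}, $z^*$ must then lie on a runner where the type is $1$. We may therefore take $Y$ to be the set of runners containing the elements counted by $d_{v_0}(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem D]
By Lemmas~\ref{lem:blockcore} and~\ref{lem:runners},
\begin{equation}\label{eq:block}
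\sum_{C_e(\lambda)=\gamma,\ w_e(\lambda)=u}\big(x^{d_v(\lambda)}-1\big)=[q^u]\,P^{pe}\big(g_{b-u+1}^{\,d_{v_0}(\gamma)}-1\big).
\end{equation}
From the definition of $g_c$ we read off
\begin{equation}\label{eq:first}
g_{1-u}=1+(u+1)(x-1)q^u+O(q^{u+1})\qquad(u\ge0).
\end{equation}
The empty multipartition has $d_0=1$, which gives $E_{0,0}$ and $br(0,0)$. Taking $e=1$ and $b=0$ in \eqref{eq:block} gives $G_{w,0}=(w+1)(x-1)$.

(i) By Lemma~\ref{lem:Mac}(i), the $p'$-multipartitions of $w$ are those with $u=a$ whose core is a $p'$-multipartition of $w_0$. Summing \eqref{eq:block} over these cores gives $E_{w,v}$. By Lemma~\ref{lem:runners}, the largest value of $d_v$ for a given $\gamma$ is $\max I_c(a,d_{v_0}(\gamma))$. This is non-decreasing in $d_{v_0}(\gamma)$, so the formula for $br(w,v)$ follows.

(ii) Let $\Gamma_t$ be the sum of $x^{d_{v_0}(\gamma)}-1$ over the $e$-cores $\gamma$ of size $t$. Summing \eqref{eq:block} over all cores gives
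$$G_{w,v}=\sum_{u\geq0}[q^u]\,P^{pe}\,\Gamma_{w-ue}(g_{b-u+1}).$$
It remains to show that $\Gamma_t=G^*_t$. Apply this formula with $b=0$, and use \eqref{eq:first} and $\Gamma_t(1)=0$. We obtain
$$G_{t,v_0}=\Gamma_t+(x-1)\sum_{u\ge1}(u+1)\,\Gamma'_{t-ue}(1).$$
Differentiating at $x=1$ gives $G'_{t,v_0}(1)=\sum_{u\ge0}(u+1)\Gamma'_{t-ue}(1)$. Since $\sum_{u\geq0}(u+1)z^u=(1-z)^{-2}$, this inverts to
$$\Gamma'_t(1)=G'_{t,v_0}(1)-2G'_{t-e,v_0}(1)+G'_{t-2e,v_0}(1).$$
So the sum over $u\ge1$ above equals $2G'_{t-e,v_0}(1)-G'_{t-2e,v_0}(1)$, and $\Gamma_t=G^*_t$.
\end{proof}

\begin{rem}
Let $\mathcal{E}_{w,v}$ be the set of values of $d_{\fB'}$ on the height zero characters of $\fB$. If $p$ is odd or $c\neq0$, the proof of (i) shows that $\mathcal{E}_{w,v}$ is the union of the $I_c(a,L)$ for $L\in\mathcal{E}_{w_0,v_0}$. Hence $\mathcal{E}_{w,w}=[1,br(w,w)]$ for all $w$, in analogy with Theorem 1. For unequal weights the values need not form an interval: $\mathcal{E}_{2,p+2}=\{2,4\}$ for every odd $p$. Note also that Theorem D treats one block $\fB'$ at a time. Unlike Theorem B, it does not give the distribution of the total over all blocks.
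\end{rem}

\section{The upper bound $\mathcal{B}_n$}\label{sec:bound}

We return to partitions. By Theorem 1, $br(n)$ is computed from $br(a_1p^{n_1})$ by one \emph{step} $L\mapsto L'=L+\Phi(a,L)$ for each further digit $a$ of $n$. The error $\varepsilon_n$ is the sum of the \emph{losses} $\lfloor a/2\rfloor-\Phi(a,L)$ of these steps.

\begin{proof}[Proof of Theorem E]
Put $h=p-1$. We first prove the upper bound. By Lemma~\ref{lem:Phi}, a step with $a\le2L$ has no loss. A step with $a>2L$ has $L<h/2$ and $L'\ge2L$, and its loss is at most $a/2-L$. We divide the steps with $a>2L$ into three classes.

First, at most three of them have $L>h/16$. Their total loss is at most $3h/2$.

Second, a step with $L\le h/16$ and $a<8L$ has loss less than $3L$. Since $L$ at least doubles each time, these steps have total loss at most $3h/8$.

Third, suppose that $L\le h/16$ and $a\ge8L$. Put $\xi=\log_2(h/2L)$ and $\eta=\log_2(h/a)$, so that $\xi\ge3$ and $0\le\eta\le\xi-2$. The function $\log_2\frac{\xi+\eta}{\xi-\eta}-\eta$ is convex in $\eta$ on this range. It vanishes at $\eta=0$, and at $\eta=\xi-2$ it equals $\log_2(\xi-1)-(\xi-2)\le0$. Hence $a/h=2^{-\eta}\le\frac{\xi-\eta}{\xi+\eta}$, and so
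$$2^{a/h}\le1+\frac ah\le\frac{2\xi}{\xi+\eta}.$$
On the other hand, Lemma~\ref{lem:Phi} gives $\log_2(h/2L')\le(\xi+\eta)/2$. Define
$$V(L)=\log_2\max\{1,\log_2(h/2L)\}.$$
Since $(\xi+\eta)/2>1$, the two inequalities give $a/h\le V(L)-V(L')$. The function $V$ is non-negative and non-increasing, so the total loss in this class is at most $\frac h2V(1)\le\frac h2\log_2\log_2h$. Altogether, $\varepsilon_n\le\frac h2\log_2\log_2h+2h$.

The lower bound is trivial for $p=3$, so let $p\ge5$. Put $s=\lfloor\log_2\log_2h\rfloor-1\ge0$, and let $L_j=br(1+h(p+\cdots+p^j))$, with $L_0=br(1)=1$. We claim that
$$L_j\le4h^{1-2^{-j}}\le h\qquad\text{for } 0\le j\le s.$$
The second inequality holds because $2^j\le\frac12\log_2h$. The first follows by induction, since $L_j\le h$ and Lemma~\ref{lem:Phi} give $L_{j+1}\le2\sqrt{hL_j}$. For $n=1+h(p+\cdots+p^s)$ we conclude that
$$\varepsilon_n=1+\frac{sh}2-L_s>\frac h2\log_2\log_2h-2h.\qedhere$$
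\end{proof}

\end{document}
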